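# Exact Inequalities for High-Energy Photon–Hadron Scattering in Holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishio and Watari found that the holographic Pomeron reproduces the trends of small-$x$ data, including the decrease of the $t$-slope $B$ with photon virtuality. Their argument used the hard wall model, zero skewedness, a saddle point approximation and a numerical example. We prove that the decrease of $B$ is an exact property of the leading-order Pomeron kernel. It holds for any radial background with a monotonic warp factor, any target, any energy and momentum transfer, and each virtuality separately. We also prove inequalities for the effective intercept, the spin-$j$ form factor and the transverse profile. We then address their question of whether a Pomeron pole can dominate physical scattering in a true Type IIB background. For warped Ricci-flat solutions with constant dilaton and $AdS_5\times W$ asymptotics it cannot, and no symmetry is needed. The first pole appears only beyond a positive value of $t$, for which we find the sharp lower bound.

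## 1 Introduction

The transverse size of a hadron seen by a hard probe is non-perturbative information, and gauge/gravity duality is one of the few ways to calculate it. At small $x$ the amplitude is governed by the Pomeron of Brower, Polchinski, Strassler and Tan (BPST), which diffuses along the holographic direction [1, 2]. Since the dual of QCD is unknown, one needs to know which predictions survive a change of background.

Nishio and Watari [3] studied double deeply virtual Compton scattering (DDVCS) in the hard wall model. They distinguished a saddle point phase from a leading pole phase. In the former, the exponents $\gamma_{\rm eff}$, $\lambda_{\rm eff}$ and the slope $B$ follow the trends seen at HERA (for $\lambda_{\rm eff}$, see also [4]). Their conclusion on $B$ requires the slope of the spin-$j$ form factor to decrease with $j$, which they checked numerically for one target. They left open whether the pole phase reaches the physical region $t\le0$ in solutions of Type IIB string theory.

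Later work has fitted deeply virtual Compton scattering (DVCS) in particular backgrounds [5, 6, 7]. It has also derived the skewedness dependence [8, 9] and evaluated the spin integral numerically in a soft wall model [10]. To our knowledge, it gives neither a background-independent proof of the trends nor an answer to the question about poles.

In this article we obtain the trend of $B$ as the exact inequality (12). It needs no saddle point, holds in both phases and through the crossover, and covers real DVCS and vector meson production. The question about poles is answered for a large class of Type IIB solutions by (27) and the sharp bound (30).

The mathematical tools are borrowed. They are the total positivity of one-dimensional diffusion [11], Talenti's symmetrization [12, 13] and Brendle's isoperimetric inequality [14]. Isoperimetric ideas of a different kind have been applied to spin-2 masses in [15].

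Section 2 describes the model, and section 3 derives the ordering properties of the Pomeron amplitude. Section 4 applies them to observables. Section 5 treats Type IIB backgrounds, and section 6 states the limits of the results.

## 2 Model

Until section 5 we use string frame backgrounds with one holographic coordinate,

$$ds^2=e^{2A(r)}\eta_{\mu\nu}dx^\mu dx^\nu+dr^2+ds^2_{W_r},\qquad 0<r<\infty, \tag{1}$$

with dilaton $\phi(r)$. The infrared end $r=0$ is a smooth cap, or a wall with a Dirichlet or Neumann condition. Define

$$w=e^{-2A},\qquad \Omega=e^{4A-2\phi}\,{\rm vol}(W_r),\qquad L=\Omega^{-1}\partial_r\Omega\,\partial_r,\qquad \langle f,g\rangle=\int_0^\infty \Omega fg\,dr .$$

We assume that $w$ is continuous, bounded, non-increasing and not constant. The hard wall model, in units where the AdS radius is $R=1$, has $z=e^{-r}/\Lambda$, $w=z^2$ and $\Omega\propto z^{-4}$.

The photon is a minimally coupled Maxwell field whose gauge coupling may depend on $r$. Up to normalization, its wavefunction at virtuality $q^2$ obeys

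$$(aV_q')'=q^2\,a\,w\,V_q,\qquad V_q(0)=1,\qquad aV_q'|_{r=0}=0, \tag{2}$$

for some function $a(r)>0$. Let $m_V$ be the lightest vector meson mass. Then $V_q>0$ for $q^2\ge-m_V^2$, and at $q^2=-m_V^2$ it is the meson wavefunction.

Write $N_q(r)=\int_0^r awV_q$, so that $aV_q'=q^2N_q$. Up to factors independent of $r$, the transverse and longitudinal impact factors are

$$\Omega f_T=a\,w\,V_{q_1}V_{q_2},\qquad \Omega f_L=N_{q_1}N_{q_2}/a . \tag{3}$$

For the hard wall, $a\propto z^{-2}$ and these are the $K_1K_1$ and $K_0K_0$ impact factors of [3]. Below, $f$ denotes either one.

The target enters through a density $h(r)\ge0$, $h\not\equiv0$. A scalar glueball with wavefunction $\Phi$ has $h=w\Phi^2$, but we do not restrict the form of $h$ unless stated. We assume $f,h\in L^2(\Omega\,dr)$.

## 3 Pomeron Contribution to the Amplitude

### 3.1 Pomeron Kernel as a Diffusion Kernel

At leading order in the curvature, the Pomeron is governed by the graviton wave operator [2], which is the massless scalar Laplacian [16]:

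$$j=2-\frac{\alpha'}{2}H_t,\qquad H_t=-L-t\,w .$$

We work in the BPST limit $\lambda=R^4/\alpha'^2\to\infty$ with $\tau=\frac{\alpha'}{2}\ln(s/s_0)$ fixed in units of $R^2$. The imaginary part of the amplitude is then a constant times $s^2\mathcal A$, where

$$\mathcal A=\langle f,F_\tau\rangle,\qquad F_\tau=e^{-\tau H_t}h . \tag{4}$$

Equation (4) is our physical input. For the hard wall it is the kernel of [3] with the $\nu$ integral kept in full.

The factor $1/\Gamma^2(j/2)$ and the dependence of $s_0$ on $r$ and $q_i$ give relative corrections of order $\lambda^{-1/2}$. Fixed $\tau$ therefore means fixed $x$ or fixed $W=\sqrt s$ at this order. Unequal virtualities enter through (3), as in [5], while the skewedness $\eta$ itself vanishes in this limit.

Following [3], we define

$$B=2\,\partial_t\ln\mathcal A,\qquad \lambda_{\rm eff}=1+\frac{\alpha'}{2}\partial_\tau\ln\mathcal A . \tag{5}$$

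### 3.2 Ordering along the Holographic Radius

Three facts will be used repeatedly.

First, let $\langle g\rangle_\omega$ be the average of $g$ with a positive weight $\omega(r)$. Suppose $g$ is non-increasing and not constant, and $u>0$ is strictly increasing. The double integral of $\omega(r)\omega(r')[g(r)-g(r')][u(r)-u(r')]$ is then negative, which means

$$\langle g\rangle_{u\omega}<\langle g\rangle_\omega . \tag{6}$$

Second, raising a virtuality moves the impact factor toward the ultraviolet. For $\tilde q^2>q^2\ge-m_V^2$, equation (2) gives

$$a\,(V_{\tilde q}'V_q-V_q'V_{\tilde q})=(\tilde q^2-q^2)\int_0^r a\,w\,V_qV_{\tilde q}>0 .$$

Thus $V_{\tilde q}/V_q$ is strictly increasing. So is $N_{\tilde q}/N_q$, because it is the average of $V_{\tilde q}/V_q$ over $(0,r)$ with weight $awV_q$. If $\tilde f$ is obtained from $f$ by raising $q_1^2$ or $q_2^2$, it follows that

$$\tilde f/f\ \text{ is strictly increasing in } r. \tag{7}$$

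Third, let $K_\tau(r,r')>0$ be the kernel of $e^{-\tau H_t}$ with respect to $\Omega\,dr'$. The Karlin–McGregor theorem [11] states that a one-dimensional diffusion, with or without killing, obeys

$$D\equiv K_\tau(r_1,r_1')K_\tau(r_2,r_2')-K_\tau(r_1,r_2')K_\tau(r_2,r_1')\ge0 \tag{8}$$

for $r_1<r_2$ and $r_1'<r_2'$. The quantity $D$ is the weight of pairs of paths that never meet. Since $w$ is bounded, a constant shift of $H_t$ covers positive $t$ as well.

Take $F\ge0$ and a non-increasing $g$, and abbreviate $P=e^{-\tau H_t}$. Then

$$P(gF)(r_1)\,PF(r_2)-P(gF)(r_2)\,PF(r_1)=\iint_{r_1'<r_2'}D\,[g(r_1')-g(r_2')]\,(\Omega F)(r_1')\,(\Omega F)(r_2')\ge0 .$$

We conclude that

$$g\ \text{non-increasing}\quad\Longrightarrow\quad \frac{e^{-\tau H_t}(gF)}{e^{-\tau H_t}F}\ \text{non-increasing}. \tag{9}$$

## 4 Compton Amplitudes at Small $x$ in Gravity Dual

### 4.1 Slope Parameter of the Forward Peak

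Because $\partial_tH_t=-w$, Duhamel's formula gives

$$\beta_\tau(r)\equiv\partial_t\ln F_\tau(r)=\int_0^\tau d\sigma\;\frac{e^{-(\tau-\sigma)H_t}(wF_\sigma)}{e^{-(\tau-\sigma)H_t}F_\sigma}(r). \tag{10}$$

Here we have written $F_\tau=e^{-(\tau-\sigma)H_t}F_\sigma$ in the denominator.

The integrand is bounded by $w(0)$, and by (9) it is non-increasing in $r$ for every $\sigma$. It tends to $w(r)$ as $\sigma\to\tau$. Hence $\beta_\tau(r_1)>\beta_\tau(r_2)$ whenever $w(r_1)>w(r_2)$, so $\beta_\tau$ is non-increasing and not constant.

The slope is an average of this function,

$$B=2\,\langle\beta_\tau\rangle_{\Omega fF_\tau}. \tag{11}$$

Neither $\beta_\tau$ nor $F_\tau$ depends on the photons. By (7), raising a virtuality multiplies the weight in (11) by a strictly increasing function. Applying (6), we obtain our first main result:

$$\boxed{\,B\ \text{is strictly decreasing in } q_1^2 \text{ and in } q_2^2\,} \tag{12}$$

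This holds for all $q_i^2\ge-m_V^2$, all $\tau>0$ and all real $t$. It holds for either polarization, every target density, and every background of section 2.

The proof did not use the spectrum of $H_t$. The inequality therefore holds whether a pole, a saddle point or neither dominates. It also needs no hierarchy among $q_i^2$, $-t$ and $\Lambda^2$.

Varying $q_2^2$ orders three different processes. For transverse polarization and equal $q_1^2$, $\tau$ and $t$,

$$B_{\gamma^*h\to Vh}>B_{\rm DVCS}>B_{\rm DDVCS}, \tag{13}$$

where $V$ is the lightest vector meson and the final DDVCS photon is spacelike.

### 4.2 Effective Exponents

The trend of $\lambda_{\rm eff}$ also has an exact version, under a condition on the target. Let $t\le0$ and let $r=0$ be a cap or a Neumann wall. Suppose that $h>0$, $Lh\in L^2$, and

$$h'(0)\le0,\qquad Lh/h\ \text{ is non-decreasing}. \tag{14}$$

Then $g_0=Lh/h+tw$ is non-decreasing. Two integrations by parts give

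$$\partial_\tau\ln F_\tau(r)=\frac{e^{-\tau H_t}(g_0h)(r)}{F_\tau(r)}+\Omega(0)h'(0)\,\frac{K_\tau(r,0)}{F_\tau(r)} .$$

The first term is non-decreasing by (9). Setting $r_1'=0$ in (8) and integrating against $h$ shows that $K_\tau(r,0)/F_\tau(r)$ is non-increasing. The second term is therefore non-decreasing too. The sum is constant only if $h$ is an eigenfunction of $H_t$.

Now $\partial_\tau\ln\mathcal A$ is the average of this sum with weight $\Omega fF_\tau$. Apart from the eigenfunction case, (6) and (7) give

$$\lambda_{\rm eff}\ \text{is strictly increasing in } q_1^2\text{ and in }q_2^2,\quad\text{for all }\tau>0 . \tag{15}$$

The exponent $\gamma_{\rm eff}$ equals $-\partial\ln\mathcal A/\partial\ln q$ plus a function of $q$ alone. So (15) also says that $\gamma_{\rm eff}$ decreases with $\ln(1/x)$.

Condition (14) holds for the hard wall ground state with Neumann conditions, for any dimension $\Delta\ge2$. Here $\Phi=z^2J_{\Delta-2}(m_hz)$ and $L\Phi=(M^2-m_h^2z^2)\Phi$, with $M^2=\Delta(\Delta-4)$. We use the expansion in the zeros $j_{\nu,n}$ of $J_\nu$,

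$$\frac{yJ_\nu'(y)}{J_\nu(y)}=\nu-2\sum_{n\ge1}\frac{y^2}{j_{\nu,n}^2-y^2}. \tag{16}$$

It shows that $p=\partial_r\ln\Phi$ decreases from $0$ at the wall to $-\Delta$ at the boundary. For $h=z^2\Phi^2$ we have $h'(0)=-2h(0)$. Using $p'=M^2-m_h^2z^2-p^2-4p$, we find

$$Lh/h=2M^2-4-2m_h^2z^2+2p^2-8p .$$

Each non-constant term increases with $r$, which establishes (14).

### 4.3 Spin-$j$ Form Factor

Let the background be asymptotically AdS. Take a real $j$ to the right of the Pomeron singularities, and put $E=2(j-2)/\alpha'$. The solution of

$$L\psi=(E-tw)\psi$$

that obeys the infrared condition is positive. It behaves as $e^{(\mu-2)r/R}$ at large $r$, with $\mu^2=4+ER^2$. We normalize the coefficient of this exponential to one.

The spin-$j$ form factor is $\Gamma(j,t)=\langle h,\psi\rangle$. For the hard wall this is the form factor of [3], up to a $t$-independent normalization and a factor $e^{-(j-2)A}=1+O(\lambda^{-1/2})$ in the integrand.

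Differentiating the wave equation with respect to $t$ gives $[\Omega\psi^2(\partial_t\ln\psi)']'=-\Omega w\psi^2$. The bracket vanishes at $r=0$, and $\partial_t\ln\psi$ vanishes at infinity. Therefore

$$\beta_j(r)\equiv\partial_t\ln\psi=\int_r^\infty dr_1\int_0^{r_1}dr_2\;w(r_2)\,\frac{(\Omega\psi^2)(r_2)}{(\Omega\psi^2)(r_1)} . \tag{17}$$

The slope of the form factor is $B_j\equiv2\partial_t\ln\Gamma=2\langle\beta_j\rangle_{\Omega h\psi}$.

The Wronskian argument that led to (7) shows that raising $j$ multiplies $\psi$ by a strictly increasing function. This lowers $B_j$ in two ways. The ratio in (17) falls, because $r_2<r_1$. The weight $\Omega h\psi$ also moves toward larger $r$, where $\beta_j$ is smaller. Thus, wherever the defining integrals converge,

$$B_j\ \text{is strictly decreasing in } j . \tag{18}$$

This is the property that [3] checked numerically and required of a successful model of generalized parton distributions. It is automatic for every target.

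In the saddle point phase at $|t|\lesssim\Lambda^2$, one has $B\simeq B_{j^*}$, where $j^*$ rises with $q$ and falls more slowly with $W$ [3]. With (18), the weak growth of $B$ with $W$ extends to all radial asymptotically AdS backgrounds in that phase. This last statement does use the saddle point approximation.

### 4.4 Impact Parameter Dependence

By the Feynman–Kac formula,

$$\mathcal A(t)=\mathcal A(0)\,\mathbb E[e^{tT}],\qquad T=\int_0^\tau w(r_\sigma)\,d\sigma . \tag{19}$$

The expectation is over diffusion paths at $t=0$, weighted by $h$ at $\sigma=0$ and by $f$ at $\sigma=\tau$. The normalized profile in impact parameter $b$ is therefore $\mathbb E[e^{-b^2/4T}/4\pi T]$. The fraction lying beyond a radius $b_0$ is $\mathbb E[e^{-b_0^2/4T}]$.

The endpoint $r_\tau$ is distributed with weight $\Omega fF_\tau$. Read backward from that point, the path is a Markov process. A step of length $\epsilon$ acts as

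$$g\mapsto e^{-\epsilon H_0}(gF_{\sigma-\epsilon})/F_\sigma,$$

which does not involve $f$. By (9), each step preserves non-increasing functions.

Consider a bounded function of finitely many $r_\sigma$ that is non-increasing in each of them. By induction on the steps, its conditional expectation is non-increasing in $r_\tau$. Riemann sums for $T$ extend this to $e^{-b_0^2/4T}$. Equations (6) and (7) then give

$$\text{for every } b_0,\text{ the fraction of the profile at } b>b_0\text{ is non-increasing in } q_1^2\text{ and }q_2^2 . \tag{20}$$

The whole profile contracts with virtuality, and so does each of its moments.

### 4.5 Real Part of the Amplitude

Like [3], we have defined $B$ from the imaginary part. The following calculation shows that (12) cannot be extended to the real part. It also gives the asymptotic slope in the spin-2 phase, which was not worked out in [3].

Near $j=2$ the signature factor is $i+2/[\pi(2-j)]$. The real part is therefore proportional to

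$$\langle f,H_t^{-1}e^{-\tau H_t}h\rangle=\langle f,H_t^{-1}h\rangle-\int_0^\tau d\sigma\,\langle f,F_\sigma\rangle .$$

Take the hard wall with $\Delta>2$, $t\le0$ and transverse photons. Let $q_1=q_2=q\to\infty$ at fixed $\tau$.

Since $h=O(z^{2\Delta+2})$ and $Lz^n=n(n-4)z^n$, the maximum principle gives $F_\sigma=O(z^{2\Delta+2})$. By (10), the same holds for $\partial_tF_\sigma$. The Green function of $H_t$ is built from $\psi$ and $z^2I_2(\sqrt{-t}\,z)$, and gives

$$H_t^{-1}h=\tfrac14\,\Gamma(2,t)\,z^4\left(1-\frac{tz^2}{12}+O(z^4)\right)+O(z^{2\Delta+2}).$$

The photon weight is $[qzK_1(qz)]^2dz/z$, up to exponentially small terms. Using $\int_0^\infty y^5K_1^2\,dy=8/5$ and $\int_0^\infty y^7K_1^2\,dy=384/35$, we find

$$B_{\rm Re}=B_{j=2}-\frac{8}{7q^2}+o(q^{-2}). \tag{21}$$

The real part dominates the cross section at large $\lambda$. Its slope approaches that of the gravitational form factor from below.

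## 5 Pomeron Poles in Type IIB Backgrounds

### 5.1 Warped Ricci-Flat Solutions

We now drop the assumption of a single holographic coordinate. Consider Type IIB solutions with constant dilaton, D3-branes and imaginary self-dual three-form flux [17]:

$$ds^2=Z^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+Z^{1/2}ds_Y^2,\qquad -\nabla_Y^2Z=n_3\ge0 . \tag{22}$$

Here $Y$ is a complete Ricci-flat six-manifold, and $n_3$ is the D3 charge density of branes and flux. We take $Y$ to approach the cone $d\rho^2+\rho^2ds_W^2$, and write $v={\rm vol}(W)$.

Asymptotically AdS means that $Z\simeq R^4/\rho^4$ at infinity, with total charge $\int n_3=4R^4v$. The charge may be distributed in any way, so there can be any number of throats. Define

$$z_*=R\,(\sup Z)^{1/4},$$

which we assume finite whenever $t>0$ is discussed.

The ten-dimensional Laplacian gives $H_t=-Z^{-1/2}\nabla_Y^2-tZ^{1/2}$, with norm $\int_YZ^{1/2}\chi^2$. The rightmost Pomeron singularity lies at

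$$\alpha(t)=2-\frac{\alpha'}{2}\inf{\rm spec}\,H_t .$$

The bound $\inf{\rm spec}\,H_t\ge E$ is equivalent to

$$\int_Y|\nabla\chi|^2\ \ge\ \int_Y\big(tZ+EZ^{1/2}\big)\chi^2 \tag{23}$$

for all smooth $\chi$ of compact support.

### 5.2 Comparison with a Shell of D3-Branes

Brendle's inequality [14, Corollary 1.3] applies to complete non-compact manifolds with non-negative Ricci curvature. The asymptotic volume ratio of $Y$ is $v/\pi^3$. The inequality then states that a bounded region of volume $v\rho^6/6$ has boundary area at least $v\rho^5$.

For a function $g\ge0$ on $Y$ that vanishes at infinity, let $g^*(\rho)$ be the non-increasing function on the cone whose superlevel sets have the same volumes. We use the Pólya–Szegő inequality on such manifolds [18, Proposition 3.1] and the Hardy–Littlewood inequality:

$$\int_Y|\nabla g|^2\ge v\int_0^\infty (g^{*\prime})^2\rho^5d\rho,\qquad \int_Yg_1g_2\le v\int_0^\infty g_1^*g_2^*\,\rho^5d\rho . \tag{24}$$

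We bound $Z^*$ by Talenti's method [12, 13]. Let $\{Z>c\}$ have volume $\mathcal V(c)=v\rho(c)^6/6$ and perimeter $\mathcal P(c)$. Multiplying the equation for $Z$ by $\min\{(Z-c)_+,\epsilon\}$ and integrating gives

$$\int_{c<Z\le c+\epsilon}|\nabla Z|^2\le4R^4v\,\epsilon .$$

The positivity of $n_3$ is used at this step. The coarea formula and the Cauchy–Schwarz inequality then imply

$$\Big(\int_c^{c+\epsilon}\mathcal P\Big)^2\le4R^4v\,\epsilon\,[\mathcal V(c)-\mathcal V(c+\epsilon)] .$$

Let $\epsilon\to0$ and use Brendle's inequality. For almost every $c<\sup Z$,

$$v^2\rho^{10}\le\mathcal P^2\le-4R^4v^2\rho^5\frac{d\rho}{dc},\qquad\text{that is,}\qquad \frac{d}{dc}\frac{R^4}{\rho^4}\ge1 .$$

The function $R^4/\rho(c)^4$ is non-negative and non-decreasing, so it is at least $c$. Therefore

$$Z^*(\rho)\le Z_s(\rho)\equiv\frac{R^4}{\max(\rho,\rho_*)^4},\qquad \rho_*=R^2/z_* . \tag{25}$$

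The right-hand side is the warp factor of a uniform shell of D3-branes [19].

For $t,E\ge0$, the combination $tZ+EZ^{1/2}$ is non-decreasing in $Z$. Apply (24) to $|\chi|$ and use (25). We see that (23) follows once we know, for radial Lipschitz functions $\chi$ of bounded support, that

$$\int_0^\infty\rho^5\Big[\chi'^2-\big(tZ_s+EZ_s^{1/2}\big)\chi^2\Big]d\rho\ge0 . \tag{26}$$

### 5.3 The Leading Trajectory

Take $t=0$ and $E=4/R^2$. Since $Z_s^{1/2}\le R^2/\rho^2$, the integral in (26) is at least

$$\int(\rho^5\chi'^2-4\rho^3\chi^2)\,d\rho=\int\rho^5(\chi'+2\chi/\rho)^2d\rho\ge0 .$$

Hence $H_t\ge H_0\ge4/R^2$ for $t\le0$.

Conversely, take $\chi=\rho^{-2}g(\ell^{-1}\ln\rho)$, with $g$ supported in $[1,2]$. As $\ell\to\infty$, its Rayleigh quotient tends to $4/R^2$ for every $t$. These functions escape to infinity, so $4/R^2$ belongs to the essential spectrum and is not an isolated pole. We obtain our second main result:

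$$\boxed{\,\alpha(t)=j_0\equiv2-\frac{2}{\sqrt\lambda}\quad\text{for all }t\le0\,} \tag{27}$$

No Pomeron pole lies to the right of the branch point at physical momentum transfer, whatever the infrared geometry.

We next locate the first pole at positive $t$. For $0\le\mu\le2$, set

$$E=\frac{4-\mu^2}{R^2},\qquad y=\sqrt t\,z_*,\qquad k^2=y^2+4-\mu^2 .$$

The Euler–Lagrange equation of (26) is solved on either side of $\rho_*$ by

$$\chi_0=\frac{J_2(k\rho/\rho_*)}{\rho^2J_2(k)}\quad(\rho<\rho_*),\qquad \chi_0=\frac{J_\mu(y\rho_*/\rho)}{\rho^2J_\mu(y)}\quad(\rho>\rho_*).$$

The derivatives match when

$$D_\mu(y)\equiv\frac{yJ_\mu'(y)}{J_\mu(y)}+\frac{kJ_2'(k)}{J_2(k)}=0 . \tag{28}$$

Equation (16) and Rayleigh's sum $\sum_nj_{\nu,n}^{-2}=1/[4(\nu+1)]$ give, for $y<j_{\nu,1}$,

$$\frac{yJ_\nu'(y)}{J_\nu(y)}\ge\nu-\frac{y^2}{2(\nu+1)(1-y^2/j_{\nu,1}^2)} . \tag{29}$$

Since $j_{2,1}^2>25$, this shows that $D_\mu(0)>0$. By (16), $D_\mu$ decreases strictly, and tends to $-\infty$ at the first zero of $J_\mu(y)J_2(k)$. It therefore has exactly one root $y_\mu$ before that zero, and at this root $\chi_0>0$.

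Substituting $\chi=\chi_0g$ turns the integral in (26) into $\int\rho^5\chi_0^2g'^2d\rho\ge0$. Because $H_t$ decreases with $t$, we conclude that

$$\boxed{\,\alpha(t)\le j_0+\frac{\mu^2}{2\sqrt\lambda}\quad\text{for all }t\le\frac{y_\mu^2}{z_*^2},\qquad0\le\mu\le2\,} \tag{30}$$

The two endpoints are of particular interest.

- At $\mu=0$, equation (27) extends to all $t\le y_0^2/z_*^2$, where $y_0\approx1.23$. A simple rigorous bound is $y_0>1$. Indeed, (29) with $j_{0,1}^2>5$ gives $D_0(1)>-\frac58+\frac{23}{24}>0$.
- At $\mu=2$, equation (28) reduces to $J_2'(y)=0$. Every tensor glueball thus has mass at least $j'_{2,1}/z_*\approx3.05/z_*$.

These bounds are sharp. A uniform D3 shell in $Y=\mathbb R^6$ is itself a background of the form (22), with $Z=Z_s$. There $\chi_0$ is normalizable for $\mu>0$, so (30) is an equality at $t=y_\mu^2/z_*^2$. The case $\mu=0$ follows because $y_\mu\to y_0$.

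### 5.4 Absence of Regge Shrinkage

The signature of the leading pole phase is a slope that grows like $\ln s$ [3]. We can now exclude this directly, for any non-zero impact factors $f,h\ge0$ in $L^2$.

For a self-adjoint, positivity improving semigroup, $\tau^{-1}\ln\langle f,e^{-\tau H}h\rangle$ tends to $-\inf{\rm spec}\,H$ [20]. Here this limit equals $-4/R^2$ for every $t\le y_0^2/z_*^2$.

The representation (19) holds on $Y$ with $w=Z^{1/2}$. It shows that $\ln\mathcal A$ is increasing and convex in $t$. For $t<t'\le y_0^2/z_*^2$, we therefore have

$$0\le B(t)\le2\,\frac{\ln\mathcal A(t')-\ln\mathcal A(t)}{t'-t}=o(\tau).$$

Thus $B/\ln s\to0$ throughout the physical region, including $t=0$, when $z_*$ is finite.

The Klebanov–Strassler solution [21] has unbounded charge and lies outside the class above, but its case is elementary. There $H_t\ge0$ for $t\le0$. The local AdS radius grows without bound, so test functions far in the ultraviolet bring the essential spectrum down to zero. Hence $\alpha(t)=2$, and again no pole lies to its right.

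## 6 Discussion

The decrease of $B$ with virtuality, which is observed in DVCS at HERA [22], follows in gravity duals from two facts. The warp factor is monotonic, and diffusion along one coordinate preserves order. Agreement with this trend therefore tests the diffusion picture, but it cannot select a background or indicate the saddle point phase. The ordering (13) and the contraction (20) are further predictions of the same generality.

Section 5 shows that the crossover to a leading pole phase proposed in [3] does not occur at $t\le0$ in the solutions (22). A physical Pomeron pole requires an ingredient absent from them. Possibilities include a running dilaton, as in the asymptotically free models of [2], negative D3 charge, or flux that is not imaginary self-dual.

The inequalities are exact for the kernel (4), which is the leading term in $1/N_c$ and $1/\sqrt\lambda$. We have not treated unitarization, or phenomenological kernels with a non-linear dependence on $j$. Inequality (12) concerns the imaginary part, and (21) shows that this restriction is needed. Inequality (15) assumes (14). The growth of $B$ with $W$ is established only in the saddle point approximation, and we have no exact version of the growth of $\gamma_{\rm eff}$ with $q$. Whether (27) extends to all constant-dilaton Type IIB solutions remains open.
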